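\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\Sb}{\mathbf S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tp}{tp}

\title[Free algebras in varieties of SBIAs]{Free algebras in varieties of skew Boolean intersection algebras}
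\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the free algebra over an arbitrary set $X$ in an arbitrary variety $\V$ of skew Boolean intersection algebras, one-sided or not, in terms of pairs of partitions of subsets of $X$. For finite $X$ we obtain its atoms, the rule by which they decompose, and its factorization into primitive algebras. For infinite $X$ we classify the generalized Boolean algebras underlying these free algebras, both up to isomorphism and up to embeddability. If $X$ is countable, the underlying algebra does not depend on $\V$. If $|X|=\aleph_1$, a complete invariant is the least number of primitive algebras that generate $\V$. If $|X|\geq\aleph_2$, the underlying algebra determines $\V$ up to left-right duality. In particular, the `partition analogue' of the free generalized Boolean algebra is free on $\aleph_0$ and on $\aleph_1$ generators, while from $\aleph_2$ on it does not even embed into a free algebra.
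\end{abstract}

\maketitle

\section{Introduction}

A {\em skew Boolean intersection algebra} (SBIA) is an algebra $(S;\wedge,\vee,\setminus,\sqcap,0)$ that resembles a generalized Boolean algebra (GBA), except that $\wedge$ and $\vee$ need not be commutative. The additional operation $\sqcap$ is the meet for the natural partial order. Factoring out Green's relation $\D$ yields a GBA $S/\D$, which we call the GBA {\em underlying} $S$. Its spectrum is the base of the \'etale space dual to $S$ \cite{BCV,Kud}, and its ideal lattice is isomorphic to the congruence lattice of $S$.

The basic theory of SBIAs, including their relation to discriminator varieties, is due to Bignall and Leech \cite{BL}. Leech and Spinks \cite{LS} found all varieties of SBIAs and proved that there are no other quasivarieties. Free skew Boolean algebras, without the operation $\sqcap$, were described by Kudryavtseva and Leech \cite{KL}. In that setting the underlying GBA is always free, and the two-sided free algebra is a fibred product of the two one-sided ones.

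The work closest to ours is that of Kudryavtseva \cite{K}, on the variety of all left-handed SBIAs. She showed that the atoms of its $n$-generated free algebra correspond to pointed partitions of subsets of the generating set, gave a Decomposition Rule for them, and deduced that this algebra is
\begin{equation}\label{eq:K}
{\bf 2}^{\stirling{n+1}{2}}\times{\bf 3}_L^{\stirling{n+1}{3}}\times\dots\times{\bf (n+1)}_L^{\stirling{n+1}{n+1}}.
\end{equation}
She also constructed the infinitely generated free left-handed algebras. She called the underlying GBA the {\em partition analogue} of the free GBA, and proved that it is free when the generating set is countably infinite. One is led to ask what happens in the other varieties, in particular in the variety of all SBIAs, and what happens for uncountably many generators.

We answer both questions. Let $\FF_\V(X)$ be the free algebra over a set $X$ in a non-trivial variety $\V$ of SBIAs, and let $\GG_\V(X)=\FF_\V(X)/\D$. We describe $\FF_\V(X)$, for all $\V$ and $X$, by means of {\em pairs} of partitions with a common domain. Formula \eqref{eq:K} is a special case, and the two-sided free algebra turns out to be much larger than the fibred product of the one-sided ones. Our main result, Theorem~\ref{th:main}, is the isomorphism classification of the algebras $\GG_\V(X)$, and hence of the congruence lattices of the free algebras. It states that, for infinite $X$, we have $\GG_\V(X)\simeq\GG_\W(X)$
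\begin{itemize}
\item always, if $|X|=\aleph_0$;
\item exactly when $\V$ and $\W$ need the same number of primitive algebras to generate them, if $|X|=\aleph_1$;
\item exactly when $\W$ is $\V$ or its left-right dual, if $|X|\geq\aleph_2$.
\end{itemize}
We also decide when $\GG_\V(X)$ is free, when it is projective, and when one of these algebras embeds into another. All results are theorems of ZFC.

A change of behaviour at $\aleph_2$ is familiar in topology. The hyperspace of the Cantor cube $2^{\aleph_1}$ is a Cantor cube (Sirota \cite{Sir}), whereas that of $2^{\aleph_2}$ is not a continuous image of one (Shapiro \cite{Sha}). Shchepin \cite{Shc} developed a spectral method for such questions and applied it to symmetric powers and other functors; see \cite{HS} for the Boolean algebraic side. We borrow from this theory the idea of restricting an isomorphism to smaller invariant pieces, the idea of building one by transfinite lifting, and the use of relatively complete subalgebras. Everything we need from it is proved below. A particular feature of our spaces is that their projections are in general not open, and this is what produces the invariant at $\aleph_1$.

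The paper is organized as follows. Section~\ref{s:prelim} recalls the facts on SBIAs that we use. Section~\ref{s:elem} introduces two-sided elementary elements and proves the Decomposition Rule and the existence of normal forms. Section~\ref{s:free} describes the free algebras (Theorems~\ref{th:structure} and~\ref{th:finite}). In these two sections we evaluate terms in primitive algebras, as is usual for discriminator varieties. The main work is in Section~\ref{s:class}, which contains the classification. Section~\ref{s:emb} treats freeness and projectivity (Theorem~\ref{th:proj}) and embeddings (Theorem~\ref{th:emb}).

\section{Preliminaries}\label{s:prelim}

For the axioms and general theory of SBIAs see \cite{BL} and \cite[Chapter IV]{L}. We write $\N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and $[\infty]=\N$. As usual, $B_n$ is the $n$th Bell number and $\stirling{n}{k}$ is a Stirling number of the second kind.

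\subsection{Primitive algebras}
For non-empty sets $L$ and $R$, the {\em primitive} SBIA $(L\times R)^0$ is the set $(L\times R)\cup\{0\}$ with the operations
$$(a,b)\wedge(c,d)=(a,d)=(c,d)\vee(a,b),\qquad s\wedge0=0\wedge s=0,\qquad s\vee0=0\vee s=s,$$
$$s\setminus t=\begin{cases}s,&\text{if }t=0,\\0,&\text{otherwise,}\end{cases}\qquad\qquad
s\sqcap t=\begin{cases}s,&\text{if }s=t,\\0,&\text{otherwise.}\end{cases}$$
We put $\Sb_{a,b}=([a]\times[b])^0$. In the notation of \cite{K,KL}, $\Sb_{1,1}={\bf 2}$, $\Sb_{a,1}={\bf (a+1)}_L$ and $\Sb_{1,b}={\bf (b+1)}_R$. Every SBIA is a subdirect product of primitive ones \cite[Theorem 3.5]{BL}. So an identity holds in a variety as soon as it holds in its primitive members.

Elements $s,t$ are {\em orthogonal} if $s\wedge t=0$. A join of pairwise orthogonal elements does not depend on their order, and the empty join is $0$. We have $s\mathrel{\D}t$ if $s\wedge t\wedge s=s$ and $t\wedge s\wedge t=t$. In a subalgebra $S$ of a product of primitive algebras, this means that $s$ and $t$ have the same set of non-zero coordinates, and $S/\D$ is the GBA formed by these sets. For every SBIA $S$, the congruence lattice of $S$ is isomorphic to the ideal lattice of $S/\D$, and the finitely generated congruences correspond to the principal ideals \cite[Theorem 4.4.8]{L}.

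\subsection{Varieties}
All varieties in this paper are non-trivial varieties of SBIAs. We use the following result (see also \cite[Section 4.4]{L}).

\begin{theorem}[Leech and Spinks \cite{LS}]
The map $\V\mapsto I(\V)=\{(a,b)\in\N^2\colon\Sb_{a,b}\in\V\}$ is an isomorphism from the lattice of non-trivial varieties of SBIAs onto the lattice of non-empty order ideals of $\N^2$.
\end{theorem}

The function $a\mapsto\sup\{b\colon(a,b)\in I(\V)\}$ is non-increasing, so it takes finitely many values. Hence there is a unique representation
$$I(\V)=\bigcup_{i=1}^{c}\,[k_i]\times[l_i],\qquad 1\leq k_1<\dots<k_c\leq\infty,\qquad\infty\geq l_1>\dots>l_c\geq1.$$
We call the pairs $(k_i,l_i)$ the {\em corners} of $\V$ and put $c(\V)=c$. A single primitive algebra generates a variety whose ideal is a rectangle, so $c(\V)$ is the least number of primitive algebras that generate $\V$. The variety $\V$ is {\em finitely generated}, that is, generated by a finite algebra, precisely when $I(\V)$ is finite. Reversing the order of the arguments of $\wedge$ and $\vee$ gives the {\em dual} variety $\V^{\op}$, whose ideal is the transpose of $I(\V)$.

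\begin{example}
The varieties of GBAs, of left-handed SBIAs and of all SBIAs each have one corner, namely $(1,1)$, $(\infty,1)$ and $(\infty,\infty)$. The variety generated by ${\bf 3}_L$ and ${\bf 3}_R$ has the two corners $(1,2)$ and $(2,1)$.
\end{example}

\subsection{Pointed Boolean spaces}
We use Stone duality in the following form. To a compact zero-dimensional Hausdorff space with a base point $o$ assign the GBA of its clopen sets that omit $o$. This is a dual equivalence between such spaces, with continuous {\em pointed} (base point preserving) maps, and GBAs. Surjections correspond to embeddings. The free GBA over $\Lambda$ corresponds to the Cantor cube $2^\Lambda$ with base point $0$.

\section{Elementary elements and normal forms}\label{s:elem}

\subsection{Bipartitions}
A {\em bipartition} of a set $X$ is a pair $p=(\alpha,\beta)$ of partitions of one and the same subset $\dom(p)$ of $X$. We view partitions also as equivalence relations on their domain. The bipartition with empty domain is denoted by $o$. The {\em rank} of $p$ is the pair $(|\alpha|,|\beta|)$, where every infinite cardinal is recorded as $\infty$. Ranks are compared coordinatewise.

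For $Y\subseteq X$, the {\em restriction} $p|_Y$ is obtained by intersecting all blocks with $Y$ and discarding the empty intersections. We then say that $p$ {\em extends} $p|_Y$. A bipartition of $Y$ may also be regarded as a bipartition of $X$ with the same blocks.

Put $\Sb_p=(\alpha\times\beta)^0$ for $p\neq o$, and $\Sb_o=\{0\}$. If $q$ extends $p$, then each block $A$ of $p$ lies in a unique block $A^q$ of the corresponding partition of $q$. The map $(A,B)\mapsto(A^q,B^q)$, $0\mapsto0$, is an embedding $\Sb_p\to\Sb_q$, which we write as $s\mapsto s^q$.

A map $v\colon X\to(L\times R)^0$ is a {\em valuation}. Its {\em pattern} is the bipartition $(\alpha,\beta)$ with domain $\{x\colon v(x)\neq0\}$ in which $x\mathrel\alpha y$ when $v(x)$ and $v(y)$ have the same first coordinate, and $x\mathrel\beta y$ when they have the same second coordinate. Every bipartition $p$ is the pattern of the valuation $v_p\colon X\to\Sb_p$ that sends $x\in\dom(p)$ to the pair of blocks containing it and all other $x$ to $0$. Clearly,
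\begin{equation}\label{eq:factor}
\text{if $v$ has pattern $p$, then $v=j\circ v_p$ for an embedding $j\colon\Sb_p\to(L\times R)^0$.}
\end{equation}
The value of a term $t$ under $v$ is denoted by $t(v)$.

\subsection{Elements determined by pointed bipartitions}
Consider the terms
$$\lambda(x,y)=(x\wedge y)\sqcap y,\qquad\rho(x,y)=(x\wedge y)\sqcap x.$$
In a primitive algebra, $\lambda(s,t)\neq0$ exactly when $s$ and $t$ are non-zero and have the same first coordinate. The same holds for $\rho$ and the second coordinate.

Let $Y$ be a finite set. A {\em pointed bipartition} of $Y$ is a triple $(p,A,B)$, where $p=(\alpha,\beta)$ is a bipartition of $Y$, $A\in\alpha$ and $B\in\beta$. Let $u_1,\dots,u_r$ list the terms $\lambda(x,y)$ with $x\mathrel\alpha y$ and the terms $\rho(x,y)$ with $x\mathrel\beta y$. Let $w_1,\dots,w_m$ list all remaining terms $\lambda(x,y)$ and $\rho(x,y)$ with $x,y\in Y$. The case $x=y$ is included in both lists. Choose $a\in A$ and $b\in B$, and define the {\em elementary element}
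$$e(Y,p,A,B)=(a\wedge u_1\wedge\dots\wedge u_r\wedge b)\setminus(w_1\vee\dots\vee w_m).$$

\begin{lemma}\label{lem:value}
Under a valuation $v$ of $Y$, the term $e(Y,p,A,B)$ takes the value $v(a)\wedge v(b)$ if $v$ has pattern $p$, and the value $0$ otherwise.
\end{lemma}

\begin{proof}
The pattern of $v$ is $p$ if and only if all $u_i(v)$ are non-zero and all $w_i(v)$ are zero. In that case $v(a)$ and $v(b)$ are non-zero, and a meet of non-zero elements equals the meet of its first and last factors. In any other case either the meet vanishes or the join does not.
\end{proof}

So the choices made above do not affect the value of $e(Y,p,A,B)$ in any SBIA, and its value under $v_p$ is $(A,B)$. Elementary elements over $Y$ with different $p$ are orthogonal. In left-handed algebras only those for which $\beta$ has one block can be non-zero, and these are the elementary elements of \cite{K}.

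\subsection{The Decomposition Rule and normal forms}

\begin{theorem}\label{th:rule}
Let $Y\subseteq Z$ be finite sets. The following identities hold in all SBIAs, and both joins are orthogonal.
\begin{enumerate}
\item {\em (Decomposition Rule)} For every pointed bipartition $(p,A,B)$ of $Y$,
$$e(Y,p,A,B)=\bigvee\{e(Z,q,A^q,B^q)\colon q\text{ is a bipartition of $Z$ with }q|_Y=p\}.$$
\item {\em (Normal forms)} For every term $t$ over $Y$,
$$t=\bigvee\{e(Y,p,A,B)\colon p\text{ is a bipartition of $Y$ and }t(v_p)=(A,B)\}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $v$ be a valuation of $Z$ with pattern $q$. If $q|_Y\neq p$, both sides vanish by Lemma~\ref{lem:value}. Otherwise only the joinand indexed by $q$ is non-zero, and both sides equal $v(a)\wedge v(b)$ with $a\in A$ and $b\in B$.

(2) By \eqref{eq:factor} it suffices to compare the two sides under each $v_p$. By Lemma~\ref{lem:value}, both take the value $t(v_p)$.
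\end{proof}

\section{Free algebras}\label{s:free}

Let $P_{k,l}(X)$ be the set of bipartitions of $X$ of rank at most $(k,l)$. For a variety $\V$ with corners $(k_1,l_1),\dots,(k_c,l_c)$ put
$$P_\V(X)=\bigcup_{i=1}^cP_{k_i,l_i}(X).$$
An algebra $\Sb_p$ lies in $\V$ exactly when its finite subalgebras do. Hence $P_\V(X)$ is the set of all $p$ with $\Sb_p\in\V$.

\begin{theorem}\label{th:structure}
Let $\V$ be a variety and $X$ any set. The map $t\mapsto(t(v_p))_{p}$ embeds $\FF_\V(X)$ into $\prod_{p\in P_\V(X)}\Sb_p$. Its image consists of all $f$ for which there are a finite $Y\subseteq X$ and $g\in\prod_{q\in P_\V(Y)}\Sb_q$ such that
$$f(p)=g(p|_Y)^p\quad\text{for all }p\in P_\V(X).$$
\end{theorem}

\begin{proof}
The map is a well-defined homomorphism, since each $\Sb_p$ lies in $\V$. If $t\neq t'$ in $\FF_\V(X)$, then $t(v)\neq t'(v)$ for a valuation $v$ in a primitive member of $\V$. By \eqref{eq:factor}, the pattern $p$ of $v$ lies in $P_\V(X)$ and $t(v_p)\neq t'(v_p)$. So the map is injective.

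A term $t$ over a finite set $Y$ satisfies $t(v_p)=t(v_{p|_Y})^p$, so its image has the stated form. Conversely, given $Y$ and $g$, the term $\bigvee\{e(Y,q,A,B)\colon g(q)=(A,B)\}$ is mapped to $f$, by Lemma~\ref{lem:value}.
\end{proof}

\subsection{Finite free algebras}
For $n,a,b\in\N$ put
$$m_n(a,b)=\sum_{k=1}^n\binom nk\stirling ka\stirling kb.$$
This is the number of bipartitions of rank $(a,b)$ of an $n$-element set.

\begin{theorem}\label{th:finite}
Let $\V$ be a variety and $|X|=n\geq1$.
\begin{enumerate}
\item $\FF_\V(X)\simeq\prod_{(a,b)\in I(\V)}\Sb_{a,b}^{\,m_n(a,b)}$. In particular, $\GG_\V(X)\simeq{\bf 2}^N$ with $N=\sum_{(a,b)\in I(\V)}m_n(a,b)$.
\item The map $(p,A,B)\mapsto e(X,p,A,B)$ is a bijection from the pointed bipartitions with $p\in P_\V(X)$ onto the atoms of $\FF_\V(X)$. Two atoms are $\D$-related if and only if they have the same $p$.
\item In the variety of all SBIAs, the numbers of atomic $\D$-classes and of atoms of the free algebra over $X$ are, respectively,
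$$\sum_{k=1}^n\binom nkB_k^2\qquad\text{and}\qquad\sum_{k=1}^n\binom nk(B_{k+1}-B_k)^2.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $Y=X$ in Theorem~\ref{th:structure} shows that $\FF_\V(X)$ is the full product of the $\Sb_p$. This gives (1). The atoms of the product are the elements with exactly one non-zero coordinate, so (2) follows from Lemma~\ref{lem:value}. For (3), sum $m_n(a,b)$ and $ab\,m_n(a,b)$ over all $a,b$, using $\sum_a\stirling ka=B_k$ and $\sum_aa\stirling ka=B_{k+1}-B_k$.
\end{proof}

Since $m_n(a,1)=\stirling{n+1}{a+1}$, the left-handed case of (1) is \eqref{eq:K}.

\begin{example}
The free SBIA on two generators is ${\bf 2}^3\times{\bf 3}_L\times{\bf 3}_R\times\Sb_{2,2}$, of order $360$. The fibred product of the two one-sided free algebras is ${\bf 2}^3\times\Sb_{2,2}$, of order $40$. So the reduction to one-sided algebras used in \cite{KL}, and suggested for SBIAs in \cite[Section 2.2]{K}, does not give the free SBIA. The reason is that Green's relations $\mathcal L$ and $\mathcal R$ need not respect $\sqcap$.
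\end{example}

\subsection{Infinite free algebras}
Fix $\V$ and abbreviate $P_\V$ to $P$. Regarding a bipartition as a pair of binary relations makes $P(X)$ a subspace of $2^{X\times X}\times2^{X\times X}$. Each $P_{k,l}(X)$ is closed, because membership in it can be tested on finite restrictions. So $P(X)$ is compact, and we take $o$ as its base point. The {\em cylinders}
$$\langle s\rangle=\{p\in P(X)\colon p|_F=s\},\qquad F\subseteq X\text{ finite},\ s\in P(F),$$
form a base of clopen sets.

For $Y\subseteq X$, restriction is a continuous surjection $\pi_Y\colon P(X)\to P(Y)$. Let $\C(X)$ be the Boolean algebra of clopen subsets of $P(X)$. We identify $\C(Y)$ with the subalgebra of those $U\in\C(X)$ for which the truth of $p\in U$ depends only on $p|_Y$. Every $U\in\C(X)$ lies in $\C(F)$ for some finite $F$, which we call a {\em support} of $U$.

\begin{corollary}\label{cor:dual}
$\GG_\V(X)$ is the GBA dual to the pointed space $P_\V(X)$. If $X$ is infinite, then $|\GG_\V(X)|=|X|$.
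\end{corollary}

\begin{proof}
The sets of non-zero coordinates of the elements $f$ in Theorem~\ref{th:structure} are the sets $\pi_Y^{-1}(C)$ with $Y$ finite and $C\subseteq P(Y)\setminus\{o\}$. These are the clopen sets that omit $o$. There are $|X|$ of them when $X$ is infinite.
\end{proof}

The {\em type} of $p\in P(X)$ is
$$\tp(p)=\{i\in[c]\colon\rank(p)\leq(k_i,l_i)\}.$$
Since the $k_i$ increase and the $l_i$ decrease, it is an interval of $[c]$. Intervals are always understood to be non-empty. For an interval $T=\{i,\dots,j\}$ put
$$P^T(X)=\{p\in P(X)\colon T\subseteq\tp(p)\}=P_{k_i,l_j}(X),$$
and write $P^i$ for $P^{\{i\}}$. A bipartition of rank $(k_i,l_j)$ has type exactly $T$.

\begin{lemma}\label{lem:amalg}\mbox{}
\begin{enumerate}
\item If $p\in P_{k,l}(Y)$ and $q\in P_{k,l}(Z)$ have the same restriction to $Y\cap Z$, then they have a common extension in $P_{k,l}(Y\cup Z)$.
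\item If $Y\subseteq X$, $F\subseteq X$ is finite and $s\in P(F)$, then
$$\pi_Y(\langle s\rangle)=\langle s|_{F\cap Y}\rangle\cap\bigcup_{i\in\tp(s)}P^i(Y).$$
In particular, the restriction map $P_{k,l}(X)\to P_{k,l}(Y)$ is open.
\item Let $Y\subseteq X$ with $X\setminus Y$ infinite, $p\in P(Y)$, and let $T\subseteq\tp(p)$ be an interval. Then $p$ has at least two extensions in $P(X)$ of type exactly $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We amalgamate the first partitions; the second ones are treated in the same way. Take $k$ colours or, if $k=\infty$, an infinite set of more than $|Y\cup Z|$ colours. Colour the blocks of $p$ injectively. A block of $q$ that meets $Y$ meets exactly one block of $p$, and we give it the colour of that block. This is an injective colouring of some blocks of $q$, and it extends to an injective colouring of all of them. The colour classes form the required partition of $\dom(p)\cup\dom(q)$.

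(2) Restriction does not increase the rank, which gives one inclusion. The other follows from (1). The last assertion is the case of a single corner.

(3) Let $T=\{i,\dots,j\}$. Choose $z\in X\setminus Y$ and a bipartition of $X\setminus(Y\cup\{z\})$ of rank $(k_i,l_j)$. By (1), it has a common extension with $p$ of rank $(k_i,l_j)$. We can either leave $z$ outside the domain or add it to existing blocks.
\end{proof}

\section{The classification of the underlying algebras}\label{s:class}

For finite $X$, the algebra $\GG_\V(X)$ is given by Theorem~\ref{th:finite}. This section settles the remaining cases.

\begin{theorem}\label{th:main}
Let $\V,\W$ be varieties and $X,X'$ infinite sets. Then $\GG_\V(X)\simeq\GG_\W(X')$ if and only if $|X|=|X'|$ and one of the following holds:
\begin{enumerate}
\item $|X|=\aleph_0$;
\item $|X|=\aleph_1$ and $c(\V)=c(\W)$;
\item $|X|\geq\aleph_2$ and $\W\in\{\V,\V^{\op}\}$.
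\end{enumerate}
The same conditions characterize when $\FF_\V(X)$ and $\FF_\W(X')$ have isomorphic congruence lattices.
\end{theorem}

The last sentence follows from the rest, since a GBA is determined by its ideal lattice. By Corollary~\ref{cor:dual} we may assume that $X=X'$, and we must decide when there is a pointed homeomorphism $P_\V(X)\to P_\W(X)$. Throughout the section, $P$, $\C$, $c$, $k_i$, $l_i$ refer to $\V$, and $P'$, $\C'$, $c'$, $k'_i$, $l'_i$ refer to $\W$.

\subsection{Countable generating set}
If $|X|=\aleph_0$, the space $P(X)$ is compact, metrizable and zero-dimensional. By Lemma~\ref{lem:amalg}(3) it has no isolated points. So it is a Cantor set. As the Cantor set is homogeneous, there is a pointed homeomorphism $P(X)\to2^X$. This proves Theorem~\ref{th:main} for countable $X$, by the argument given in \cite{K} for left-handed algebras.

\subsection{The number of corners}
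Two subsets of a pointed space have the same {\em germ} if they agree on a neighbourhood of $o$. Germs are ordered by inclusion on sufficiently small neighbourhoods.

\begin{lemma}\label{lem:germ}
Let $Y\subseteq X$, with $Y$ and $X\setminus Y$ infinite. The germs of the sets $\pi_Y(U)$, $U\in\C(X)$, form a Boolean lattice with $2^c$ elements. Its atoms are the germs of $P^1(Y),\dots,P^c(Y)$.
\end{lemma}

\begin{proof}
Let $s\in P(F)$ with $F$ finite. By Lemma~\ref{lem:amalg}(2), the germ of $\pi_Y(\langle s\rangle)$ is empty if $s|_{F\cap Y}\neq o$, and is the germ of $\bigcup_{i\in\tp(s)}P^i(Y)$ otherwise. So each germ in question is that of a union of some of the $P^i(Y)$.

For each $i$ there is a bipartition of $X\setminus Y$ of type $\{i\}$. Its restriction $s$ to a large enough finite set still has type $\{i\}$, and $\pi_Y(\langle s\rangle)=P^i(Y)$. Thus all unions occur. By Lemma~\ref{lem:amalg}(3), every neighbourhood of $o$ in $P(Y)$ contains a point of type $\{i\}$. So the germ of $P^i(Y)$ is not contained in the germ of the union of the others.
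\end{proof}

Let $h\colon P(X)\to P'(X)$ be a pointed homeomorphism. Call $Y\subseteq X$ {\em invariant} if $U\mapsto h(U)$ maps $\C(Y)$ onto $\C'(Y)$. Then $h$ induces a pointed homeomorphism $h_Y\colon P(Y)\to P'(Y)$ with $h_Y\pi_Y=\pi_Yh$. Every infinite subset $Y$ of $X$ lies in an invariant set of the same cardinality. Indeed, add to $Y$ a support of each $h(U)$, $U\in\C(Y)$, and of each $h^{-1}(U')$, $U'\in\C'(Y)$, and repeat this $\omega$ times.

\begin{corollary}\label{cor:sigma}
Let $Y$ be invariant, with $Y$ and $X\setminus Y$ infinite. Then $c=c'$, and there are a permutation $\sigma$ of $[c]$ and a finite set $F\subseteq Y$ such that
$$\tp(h_Y(p))=\sigma(\tp(p))\quad\text{for all $p\in P(Y)$ with }p|_F=o.$$
\end{corollary}

\begin{proof}
We have $h_Y(\pi_Y(U))=\pi_Y(h(U))$, so $h_Y$ induces an isomorphism between the lattices of germs in Lemma~\ref{lem:germ}. It matches their atoms. Hence, for some $\sigma$, each $P^i(Y)$ agrees near $o$ with the preimage of $P'^{\,\sigma(i)}(Y)$.
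\end{proof}

If $X$ is uncountable, any countably infinite invariant set can serve as $Y$. So $c(\V)=c(\W)$ is a necessary condition in Theorem~\ref{th:main}(2).

\subsection{Generating set of cardinality $\aleph_1$}
To prove that it is sufficient, we lift homeomorphisms one countable step at a time. The lifting is a back-and-forth argument in the style of Vaught.

\begin{lemma}\label{lem:lift}
Suppose that $c=c'$. Let $Z$ be countable, and let $Y\subseteq Z$ with $Z\setminus Y$ infinite. For every type-preserving pointed homeomorphism $g\colon P(Y)\to P'(Y)$ there is a type-preserving pointed homeomorphism $h\colon P(Z)\to P'(Z)$ with $\pi_Yh=g\pi_Y$.
\end{lemma}

\begin{proof}
Identify $P(Y)$ with $P'(Y)$ by $g$, and call this space $K$. Let $\pi\colon E\to K$ and $\pi'\colon E'\to K$ be the restriction maps from $E=P(Z)$ and $E'=P'(Z)$. For an interval $T$, let $K^T$, $E^T$ and $E'^T$ be the closed sets of points whose type contains $T$. For clopen $U\subseteq E$ and $U'\subseteq E'$ put
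$$U_T=\pi(U\cap E^T),\qquad U'_T=\pi'(U'\cap E'^T).$$
These sets are clopen in $K^T$ by Lemma~\ref{lem:amalg}(2), and they decrease as $T$ increases. Write $U\sim U'$ if $U_T=U'_T$ for all $T$ and, in addition, $o\in U\Leftrightarrow o\in U'$. Then $E\sim E'$, the empty set is related only to the empty set, and $\sim$ is preserved by finite unions.

We claim that if $U\sim U'$ and $U$ is partitioned into clopen sets $U^1,U^2$, then $U'$ can be partitioned into clopen sets $U'^1,U'^2$ with $U^1\sim U'^1$ and $U^2\sim U'^2$. Empty parts are allowed. We prove this in Steps 1--3, where $e$ ranges over $\{1,2\}$.

{\bf Step 1.} Fix $y\in K$ and put $\Phi=U'\cap\pi'^{-1}(y)$. Suppose that $y\in U^e_T$. Then $y\in U'_T$, so $\Phi$ contains a point $x$ whose type contains $T$. Apply Lemma~\ref{lem:amalg}(3) to $x|_{Y\cup F}$, where $F$ is a support of $U'$. This shows that $\Phi$ contains at least two points of type exactly $T$. So we can choose pairwise distinct points $x^e_T\in\Phi$ of type exactly $T$, one for each pair $(e,T)$ with $y\in U^e_T$. If $y=o$ and $o\in U^e$, we choose $x^e_{[c]}=o$. Define the closed sets
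$$N^e=\{x^e_T\colon y\in U^e_T\}\cup\bigcup\{\Phi\cap E'^T\colon y\notin U^{3-e}_T\}.$$

Let $x\in N^e$ have type $T$. If $x$ lies in the second part of $N^e$, then $y\notin U^{3-e}_{T_0}$ for some $T_0\subseteq T$, and hence $y\notin U^{3-e}_T$. Since $y\in U'_T=U^1_T\cup U^2_T$, we then have $y\in U^e_T$. So in every case $y\in U^e_T$, and if also $y\in U^{3-e}_T$, then $x=x^e_T$. A common point of $N^1$ and $N^2$ would therefore equal both $x^1_T$ and $x^2_T$. Thus $N^1$ and $N^2$ are disjoint.

{\bf Step 2.} Partition $U'$ into clopen sets $O^1\supseteq N^1$ and $O^2\supseteq N^2$. If $y\in U^e_T$, the point $x^e_T$ shows that $y\in O^e_T$. If $y\notin U^e_T$, then $\Phi\cap E'^T\subseteq O^{3-e}$, and so $y\notin O^e_T$. The symmetric difference of $O^e_T$ and $U^e_T$ is thus a closed set that omits $y$. Hence $y$ has a clopen neighbourhood on which $O^e_T$ and $U^e_T$ agree for all $e$ and $T$.

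{\bf Step 3.} Cover $K$ by finitely many of these neighbourhoods, listing first the one obtained for $y=o$. Make them disjoint by subtracting from each the earlier ones. Over each resulting piece of $K$, split $U'$ by the corresponding partition $O^1,O^2$. This gives clopen sets $U'^1,U'^2$ with $U'^e_T=U^e_T$ for all $e$ and $T$. The choice of $x^e_{[c]}$ ensures that $o\in U^e\Leftrightarrow o\in U'^e$. The claim is proved.

{\bf Step 4.} The claim also holds with $E$ and $E'$ interchanged, and both spaces have countably many clopen sets. Refining alternately on the two sides, we obtain finer and finer finite clopen partitions of $E$ and $E'$, matched by $\sim$, which generate all clopen sets. They define a homeomorphism $h\colon E\to E'$ such that $U\sim h(U)$ for every clopen $U$. In particular, $h(o)=o$. Letting $U$ shrink to a point $x$ and using compactness, we get
$$\pi(\{x\}\cap E^T)=\pi'(\{h(x)\}\cap E'^T)\quad\text{for all }T.$$
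So $x$ and $h(x)$ have the same type and the same image in $K$.
\end{proof}

\begin{proposition}\label{prop:aleph1}
If $|X|=\aleph_1$ and $c=c'$, then there is a pointed homeomorphism $P(X)\to P'(X)$.
\end{proposition}

\begin{proof}
Take a continuous increasing chain $(X_\xi)_{\xi\leq\omega_1}$ with $X_0=\varnothing$, $X_{\omega_1}=X$ and every $X_{\xi+1}\setminus X_\xi$ countably infinite. We construct type-preserving pointed homeomorphisms $P(X_\xi)\to P'(X_\xi)$ that commute with restriction. For $\xi=0$ both spaces consist of one point, of type $[c]$. At successor steps apply Lemma~\ref{lem:lift}. At a limit $\xi$, the space $P(X_\xi)$ is the inverse limit of the earlier ones, and the type of a point is the intersection of the types of its restrictions. The same holds for $P'(X_\xi)$, so the limit of the earlier maps is as required.
\end{proof}

\subsection{Larger generating sets}
A clopen subset of $P(Y\cup Z)$ can compare an element of $Y$ with an element of $Z$. For this reason $\C(Y\cup Z)$ is usually not generated by $\C(Y)$ and $\C(Z)$. The key observation is that it can nevertheless be recovered from them when $Y\cap Z$ is infinite. Say that a set $D$ {\em decides} a set $U$ if $D\subseteq U$ or $D\cap U=\varnothing$.

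\begin{lemma}\label{lem:dense}
Let $(Y_j)$ be a non-empty family of subsets of $X$ with infinite intersection, and let $Y$ be its union. Let $\A$ be the subalgebra of $\C(X)$ generated by all the $\C(Y_j)$. A set $U\in\C(X)$ belongs to $\C(Y)$ if and only if the union of the members of $\A$ that decide $U$ is dense in $P(X)$.
\end{lemma}

\begin{proof}
Call two elements {\em twins} in a bipartition if both lie outside its domain, or both lie in the same pair of blocks. Adding a twin of an element does not change the rank.

Let $F\subseteq X$ be finite and $s\in P(F)$. Choose an injection $x\mapsto\bar x$ of $F$ into $(\bigcap_jY_j)\setminus F$. Let $\bar F$ be its image and $H=F\cup\bar F$. Extend $s$ to $\bar s\in P(H)$ by making each $\bar x$ a twin of $x$, and put
$$D_s=\{p\in P(X)\colon p|_{H\cap Y}=\bar s|_{H\cap Y}\}.$$
Thus $p\in D_s$ exactly when $p|_{\bar F}=\bar s|_{\bar F}$ and each $x\in F\cap Y$ is a twin of $\bar x$ in $p$. As $\bar F$ lies in every $Y_j$, each of these finitely many conditions concerns a single $Y_j$. So $D_s\in\A$.

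Suppose that $U\in\C(Y)$. Every non-empty open set contains a cylinder $\langle s\rangle$, with $s\in P(F)$, such that $F\cap Y$ is a support of $U$. Then $D_s$ decides $U$, and it meets $\langle s\rangle$ in the point $\bar s$. This proves density.

Suppose that $U\notin\C(Y)$, and let $F$ be a support of $U$. There is $s\in P(F)$ such that exactly one of $s$ and $s|_{F\cap Y}$, regarded as points of $P(X)$, lies in $U$; otherwise $F\cap Y$ would be a support. Let $p\in D_s$. Let $p_1$ be $p|_Y$ regarded as a point of $P(X)$. Let $p_2\in P(X)$ be obtained from $p|_Y$ by making each $x\in F\setminus Y$ a twin of $\bar x$. Both points agree with $p$ on $Y$. Their restrictions to $F$ are $s|_{F\cap Y}$ and $s$, so exactly one of them lies in $U$. Since $\A\subseteq\C(Y)$, no member of $\A$ containing $p$ decides $U$. The union in question therefore misses the non-empty open set $D_s$.
\end{proof}

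The criterion of Lemma~\ref{lem:dense} refers only to the topology and to the algebras $\C(Y_j)$. This gives the following statement about a pointed homeomorphism $h\colon P(X)\to P'(X)$.

\begin{corollary}\label{cor:union}
The union of a non-empty family of invariant sets with infinite intersection is invariant.
\end{corollary}

The next lemma is the place where $\aleph_2$ enters.

\begin{lemma}\label{lem:petals}
If $|X|\geq\aleph_2$, there are an invariant set $M$ with $\aleph_0\leq|M|\leq\aleph_1$ and pairwise disjoint non-empty countable sets $Z_1,Z_2,\ldots\subseteq X\setminus M$ such that every $M\cup Z_n$ is invariant.
\end{lemma}

\begin{proof}
Fix a countably infinite $R\subseteq X$. For each $x\in X$ choose a countable invariant set $N_x\supseteq R\cup\{x\}$. Let $\mathcal M$ consist of the non-empty unions of at most $\aleph_1$ of the sets $N_x$. By Corollary~\ref{cor:union}, its members are invariant.

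We claim that some $M\in\mathcal M$ has the following property: for every countable $C\subseteq X\setminus M$ there is $x\notin M$ with $N_x\cap C=\varnothing$. Suppose not. For $\xi<\omega_1$, choose recursively $M_\xi\in\mathcal M$ containing $\bigcup_{\eta<\xi}C_\eta$, and a countable $C_\xi\subseteq X\setminus M_\xi$ that meets $N_x$ for all $x\notin M_\xi$. Since $|X|\geq\aleph_2$, some $x$ lies outside all the $M_\xi$. The countable set $N_x$ then meets each of the $\aleph_1$ pairwise disjoint sets $C_\xi$, which is impossible.

For this $M$, choose successively $x_n\notin M$ such that $N_{x_n}$ misses $Z_1\cup\dots\cup Z_{n-1}$, and put $Z_n=N_{x_n}\setminus M$. Then $M\cup Z_n\in\mathcal M$.
\end{proof}

We shall recover the corners by counting common extensions. Let $Z$ be the union of pairwise disjoint non-empty sets $Z_1,Z_2,\dots$. For $p\in P_{k,l}(Z)$, let $\nu(p)$ be the number of $q\in P_{k,l}(Z)$ such that $q|_{Z_m}=p|_{Z_m}$ for all $m$. Let $\mu_n(k,l)$ be the minimum of $\nu(p)$ over all $p\in P_{k,l}(Z)$ for which $\{m\colon p|_{Z_m}\neq o\}=[n]$.

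\begin{lemma}\label{lem:count}
We have $\mu_n(k,l)=b_k(n)\,b_l(n)$, where $b_k(n)=\sum_{a\in[k]}\stirling na$. The sequence $(\mu_n(k,l))_{n\geq1}$ determines the multiset $\{k,l\}$.
\end{lemma}

\begin{proof}
Let $p$ be as in the definition of $\mu_n$, and pick $z_m\in Z_m\cap\dom(p)$ for $m\leq n$. There are $b_k(n)b_l(n)$ bipartitions $s$ of rank at most $(k,l)$ with domain $\{z_1,\dots,z_n\}$. Using Lemma~\ref{lem:amalg}(1), amalgamate $s$ successively with $p|_{Z_1},\dots,p|_{Z_n}$. At the $m$th step the two underlying sets share only $z_m$, which lies in both domains, so the lemma applies. The result is one of the $q$ counted by $\nu(p)$, and it extends $s$. So $\nu(p)\geq b_k(n)b_l(n)$. Equality holds when $\dom(p)=\{z_1,\dots,z_n\}$.

Now $b_k(n)\leq B_n$, with equality exactly when $n\leq k$. If, say, $k\leq l$, then $k$ is the supremum of those $n$ for which $\mu_n(k,l)=B_n^2$. Dividing by $b_k(n)$ gives the sequence $b_l(n)$, which determines $l$.
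\end{proof}

\begin{proposition}\label{prop:aleph2}
If $|X|\geq\aleph_2$ and there is a pointed homeomorphism $h\colon P(X)\to P'(X)$, then $\W=\V$ or $\W=\V^{\op}$.
\end{proposition}

\begin{proof}
Take $M$ and $Z_n$ as in Lemma~\ref{lem:petals}. The set $Y=M\cup\bigcup_nZ_n$ is invariant by Corollary~\ref{cor:union}, and $|Y|\leq\aleph_1$. By Corollary~\ref{cor:sigma}, $c=c'$; let $\sigma$ and $F$ be as in that corollary. Add to $M$ the finitely many $Z_n$ that meet $F$, and renumber the others. By Corollary~\ref{cor:union}, the sets $M$ and $M\cup Z_n$ remain invariant, and now $F\subseteq M$.

Put $Z=\bigcup_nZ_n$, and identify $P(Z)$ with $\{p\in P(Y)\colon p|_M=o\}$, and likewise for $P'$. Since $M$ is invariant and $h$ is pointed, $h_Y$ restricts to a bijection $g\colon P(Z)\to P'(Z)$ with $g(o)=o$ and $\tp(g(p))=\sigma(\tp(p))$ for all $p$. Since $M\cup Z_n$ is invariant,
\begin{equation}\label{eq:local}
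p|_{Z_n}=q|_{Z_n}\iff g(p)|_{Z_n}=g(q)|_{Z_n}\qquad\text{for all $p,q\in P(Z)$ and all $n$.}
\end{equation}

Every interval is the type of a point of $P(Z)$, so $\sigma$ maps intervals to intervals. It is therefore the identity or the reversal of $[c]$. The map $(\alpha,\beta)\mapsto(\beta,\alpha)$ takes $P_\W$ to $P_{\W^{\op}}$ and reverses the numbering of the corners. So, after replacing $\W$ by $\W^{\op}$ if necessary, we may assume that $\sigma$ is the identity.

Then $g$ maps $P_{k_i,l_j}(Z)$ onto $P_{k'_i,l'_j}(Z)$ whenever $i\leq j$. By \eqref{eq:local} and $g(o)=o$, it preserves $\nu$ and the sets $\{m\colon p|_{Z_m}\neq o\}$. Hence $\mu_n(k_i,l_j)=\mu_n(k'_i,l'_j)$ for all $n$. Lemma~\ref{lem:count} gives the equalities of multisets
\begin{equation}\label{eq:multi}
\{k_i,l_j\}=\{k'_i,l'_j\},\qquad1\leq i\leq j\leq c.
\end{equation}
If $c=1$, this says that $\W=\V$ or $\W=\V^{\op}$. Let $c\geq2$. As $l_1\neq l_2$, the intersection of the multisets $\{k_1,l_1\}$ and $\{k_1,l_2\}$ is $\{k_1\}$, and similarly for $\W$. So $k_1=k'_1$. Now \eqref{eq:multi} with $i=1$ gives $l_j=l'_j$ for all $j$, and then with $i=j$ it gives $k_i=k'_i$ for all $i$. Thus $\W=\V$.
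\end{proof}

Conversely, $(\alpha,\beta)\mapsto(\beta,\alpha)$ is a pointed homeomorphism $P_\V(X)\to P_{\V^{\op}}(X)$ for every $X$. This completes the proof of Theorem~\ref{th:main}.

\section{Freeness, projectivity and embeddings}\label{s:emb}

\subsection{Free and projective underlying algebras}

\begin{theorem}\label{th:proj}
For a variety $\V$ and an infinite set $X$, the following are equivalent:
\begin{enumerate}
\item $\GG_\V(X)$ is isomorphic to the free GBA over $X$.
\item $\GG_\V(X)$ is a projective GBA.
\item Either $|X|=\aleph_0$, or $|X|=\aleph_1$ and $\V$ is generated by one primitive algebra, or $\V$ is the variety of GBAs.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is clear, and (3) $\Rightarrow$ (1) is Theorem~\ref{th:main} with $\W$ the variety of GBAs.

(2) $\Rightarrow$ (3) Write $\B(\Lambda)$ for the free Boolean algebra over $\Lambda$. A projective GBA is a retract of a free one. So there are Boolean homomorphisms $\varepsilon\colon\C(X)\to\B(\Lambda)$ and $\eta\colon\B(\Lambda)\to\C(X)$ with $\eta\varepsilon=\mathrm{id}$. Call $Y\subseteq X$ {\em adapted} if $\varepsilon(\C(Y))\subseteq\B(\Gamma)$ and $\eta(\B(\Gamma))\subseteq\C(Y)$ for some $\Gamma\subseteq\Lambda$. As with invariant sets, every infinite subset of $X$ lies in an adapted set of the same cardinality.

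Let $Y$ and $Z$ be adapted, with witnesses $\Gamma$ and $\Delta$, and let $\A$ be generated by $\C(Y)$ and $\C(Z)$. Then $\varepsilon(\A)\subseteq\B(\Gamma\cup\Delta)$ and $\eta(\B(\Gamma\cup\Delta))\subseteq\A$. For $U\in\C(X)$ there is a least $u\in\B(\Gamma\cup\Delta)$ above $\varepsilon(U)$. It follows that $U^+=\eta(u)$ is the least member of $\A$ containing $U$.

Suppose that $X$ is uncountable, and take $Y=Z$ countably infinite. The closed set $\pi_Y(U)$ is the intersection of its clopen supersets. As there is a least one, $\pi_Y(U)$ is clopen. So there are only two germs in Lemma~\ref{lem:germ}, and $c(\V)=1$.

Suppose that $|X|\geq\aleph_2$. Take an adapted $Y$ of cardinality $\aleph_1$, and a countable adapted $Z$ that contains an infinite subset of $Y$ and a point $z\notin Y$. Let $U\in\C(Y\cup Z)$ and $\bar U=P(X)\setminus U$. A member of $\A$ that decides $U$ misses $U^+$ or $\bar U^+$. By Lemma~\ref{lem:dense}, the open set $U^+\cap\bar U^+$ is therefore empty, whence $U=U^+\in\A$. So $\A=\C(Y\cup Z)$. Pick $y\in Y\setminus Z$. All bipartitions with domain $\{y,z\}$ have the same restriction to $Y$ and the same restriction to $Z$, so $\A$ does not separate them. Hence only one of them lies in $P(X)$. This means that $(2,1),(1,2)\notin I(\V)$, that is, $\V$ is the variety of GBAs.
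\end{proof}

\subsection{Embeddings}
The following is an analogue, for partitions, of Shapiro's theorem \cite{Sha}.

\begin{lemma}\label{lem:dyadic}
If $|X|\geq\aleph_2$, then $P_{\infty,1}(X)$ is not a continuous image of a Cantor cube.
\end{lemma}

\begin{proof}
We use the $\Delta$-system lemma in the following form. An infinite indexed family of tuples of the same finite length has an infinite subfamily in which each position is either {\em constant} or {\em private}. The latter means that the entry of each tuple at this position occurs in no other tuple of the subfamily.

We view the points of $P_{\infty,1}(X)$ as partitions of subsets of $X$. Suppose that $f\colon2^\Lambda\to P_{\infty,1}(X)$ is continuous and onto. Take disjoint $X_1,X_2\subseteq X$ of cardinalities $\aleph_1$ and $\aleph_2$. For $x\in X_1$ and $y\in X_2$, let $E_{xy}$ be the set of all $t$ such that $x$ and $y$ lie in a common block of $f(t)$. It is clopen, so
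$$E_{xy}=\{t\in2^\Lambda\colon t\circ s_{xy}\in D\}$$
for some $m$, some injective $s_{xy}\colon[m]\to\Lambda$ and some $D\subseteq2^{[m]}$, all depending on $x$ and $y$.

For each $y$ there are infinitely many $x$ which share $m$ and $D$ and whose tuples $s_{xy}$ form a $\Delta$-system. Choose $n=2^m+1$ of them, $x_1,\dots,x_n$. The data $(m,D,x_1,\dots,x_n)$ take at most $\aleph_1$ values, so they are the same for infinitely many $y$. Among these choose distinct $y_1,\dots,y_n$ from a subfamily in which the concatenated tuples $(s_{x_1y},\dots,s_{x_ny})$ form a $\Delta$-system. Write $s_{ij}$ and $E_{ij}$ for $s_{x_iy_j}$ and $E_{x_iy_j}$.

Choose $t$ such that the blocks of $f(t)$ are the sets $\{x_i,y_i\}$. Since $n>2^m$, we may renumber the pairs so that $t\circ s_{11}=t\circ s_{22}$. Call this tuple $w$; it lies in $D$. By the two $\Delta$-system conditions, each position $r\in[m]$ satisfies one of the following: $s_{12}(r)=s_{22}(r)$; or $s_{12}(r)=s_{11}(r)$; or $s_{12}(r)$ occurs in none of $s_{11}$, $s_{21}$, $s_{22}$. In the first two cases $t(s_{12}(r))=w(r)$. Changing $t$ only at coordinates of the third kind, we obtain $t'$ with $t'\circ s_{12}=w$. Then $t'\in E_{11}\cap E_{12}\cap E_{22}$, while $t'\notin E_{21}$. So in $f(t')$ the elements $y_1,x_1,y_2,x_2$ lie in one block, and yet $x_2$ and $y_1$ do not. This is a contradiction.
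\end{proof}

\begin{theorem}\label{th:emb}
Let $\V,\W$ be varieties and $X,X'$ infinite sets. Then $\GG_\V(X)$ embeds into $\GG_\W(X')$ if and only if $|X|\leq|X'|$ and at least one of the following holds:
\begin{enumerate}
\item $|X|\leq\aleph_1$;
\item $\V$ is finitely generated;
\item $\W$ is not finitely generated.
\end{enumerate}
In particular, $\GG_\V(X)$ embeds into a free GBA if and only if {\em(1)} or {\em(2)} holds.
\end{theorem}

\begin{proof}
Write $K\onto K'$ if there is a continuous pointed surjection from $K$ to $K'$. We must decide when $P_\W(X')\onto P_\V(X)$. Put $Q_k=P_{k,1}(X)$, so that $Q_1=2^X$. We record four facts.
\begin{enumerate}
\item[(a)] Taking domains gives $P_\W(X)\onto Q_1$. If $\W$ is not finitely generated, then $I(\W)$ contains $\N\times\{1\}$ or $\{1\}\times\N$, and forgetting one of the two partitions gives $P_\W(X)\onto Q_\infty$.
\item[(b)] $Q_k\onto Q_k\times Q_k$. To see this, split $X$ into two parts of cardinality $|X|$, restrict to each, and use Lemma~\ref{lem:amalg}(1).
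\item[(c)] For finite $k$ we have $Q_1\onto\{0,1,\dots,k\}^X\onto Q_k$, where the second map takes the non-empty fibres over $1,\dots,k$ as blocks.
\item[(d)] $Q_k\times Q_l\onto P_{k,l}(X)$, by restricting two partitions to the intersection of their domains.
\end{enumerate}

For sufficiency we may assume that $X'=X$, since restriction maps are onto. Let $Q=Q_1$ in cases (1) and (2), and $Q=Q_\infty$ in case (3). By (a) it suffices to show that $Q\onto P_\V(X)$. For every corner $(k_i,l_i)$ of $\V$ there is a continuous pointed surjection $f_i\colon Q\to P_{k_i,l_i}(X)$. In case (1) this follows from Theorem~\ref{th:main}, and in cases (2) and (3) from (a)--(d). By (a) and (b), $Q\onto Q\times[c]$, where $[c]$ is discrete with base point $1$. Finally, $(z,i)\mapsto f_i(z)$ maps $Q\times[c]$ onto $P_\V(X)$.

For necessity, $|X|\leq|X'|$ follows from Corollary~\ref{cor:dual}. Suppose that there is an embedding but (1)--(3) all fail. Then $2^{X'}\onto P_\W(X')$ by case (2), applied to $\W$, and $P_\V(X)\onto Q_\infty$ by (a). So $2^{X'}\onto Q_\infty$, contrary to Lemma~\ref{lem:dyadic}.
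\end{proof}

We conclude with the case studied in \cite{K}.

\begin{corollary}
Let $\V$ be the variety of left-handed SBIAs, or the variety of all SBIAs, and let $X$ be infinite. If $|X|\leq\aleph_1$, then $\GG_\V(X)$ is a free GBA. If $|X|\geq\aleph_2$, then it does not embed into any free GBA. In the latter case the two algebras $\GG_\V(X)$ embed into each other but are not isomorphic.
\end{corollary}

\begin{proof}
Both varieties have one corner, neither is finitely generated, and they are not dual to each other. Apply Theorems~\ref{th:main}, \ref{th:proj} and~\ref{th:emb}.
\end{proof}

\end{document}
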